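\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.97in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\spe}{\operatorname{sp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
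\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Projections of Smooth Orbit Closures]{Irreducible Characteristic Cycles for Projections of Smooth Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the action of $K=GL(p)\times GL(q)$ on the flag variety of $GL(p+q)$. We prove that the image of any smooth $K$-orbit closure in any partial flag variety has irreducible characteristic cycle. This removes the commutativity and smallness hypotheses from a theorem of Graham, Jeon and Larson, and applies to varieties which have no small resolution. The statement makes sense for an arbitrary symmetric pair if one starts from the smooth orbit closures attached to $\theta$-stable parabolic subgroups, and we determine exactly the pairs, classical and exceptional, for which it is true. The proofs rest on a necessary and sufficient condition for all the summands in the decomposition theorem to have irreducible singular support, valid for any projective map with smooth scheme-theoretic fibers. We also obtain formulas for the local Euler obstructions and equivariant Chern-Mather classes of these orbit closures.
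\end{abstract}

\maketitle
\parskip=4pt

\section{Introduction}

For an irreducible closed subvariety $Y$ of a smooth complex variety, write $\IC_Y$ for the intersection cohomology complex with constant coefficients, and $\CC_Y$ for its characteristic cycle. The conormal variety of $Y$ occurs in $\CC_Y$ with multiplicity one, and $\CC_Y$ is called irreducible if nothing else occurs. This paper is about the case where $Y$ is an orbit closure of a symmetric subgroup $K\subset G$ in a flag variety.

First take $G=GL(n)$ and $K=GL(p)\times GL(q)$. The $K$-orbit closures $X_v\subset G/B$ are indexed by clans $v$. For a set $I$ of simple reflections, $X_{v*w_I}$ denotes the preimage in $G/B$ of the image of $X_v$ in $G/P_I$. Graham, Jeon and Larson \cite[Theorem 6.3]{GJL} proved that $X_{v_0*w_I}$ has irreducible characteristic cycle when $X_{v_0}$ is smooth, the reflections in $I$ commute, and $\dim X_{y*w_I}=\dim X_y+|I|$ for every $X_y\subseteq X_{v_0}$ of codimension at most one. These conditions provide a small resolution. We show that no condition on $I$ is needed.

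\begin{theorem}\label{t:main}
Let $G=GL(n)$ and $K=GL(p)\times GL(q)$. If $X_{v_0}$ is smooth and $I$ is any set of simple reflections, then $X_{v_0*w_I}$ has irreducible characteristic cycle.
\end{theorem}

Some of these varieties admit no small resolution (Example \ref{e:nosmall}). The construction cannot be iterated: $X_{v_0*w_I*w_J}$ can have reducible characteristic cycle, even if each of $I$ and $J$ consists of commuting reflections (Example \ref{e:two}).

Now let $G$ be any connected reductive group with an involution $\theta$, and let $K=G^\theta_0$. Let $Q$ be a $\theta$-stable parabolic subgroup, and $P$ a parabolic subgroup which shares a Borel subgroup $B$ with $Q$. The orbit closure $KQ/B$ is smooth, and we denote its image in $G/P$ by
\[
Y(Q,P)=KQP/P .
\]
For $GL(p)\times GL(q)$, every smooth orbit closure arises from such a $Q$. Thus Theorem \ref{t:main} is one case of the following classification, in which symmetric pairs are named by the corresponding real forms.

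\begin{theorem}\label{t:class}
The cycle $\CC_{Y(Q,P)}$ is irreducible for all $Q$ and $P$ if and only if every noncompact simple factor of the real form of $\fg$ attached to $\theta$ is isomorphic to one of
\begin{equation}\label{e:list}
\begin{gathered}
\mathfrak{su}(p,q),\quad \mathfrak{sl}(n,\C),\quad \mathfrak{sl}(n,\mathbb H),\quad \mathfrak{sp}(p,q),\quad \mathfrak{so}^*(2n),\quad \mathfrak{so}(n,1),\quad \mathfrak{so}(2n,2),\\
\mathfrak{sl}(3,\R),\quad \mathfrak f_{4(-20)},\quad \mathfrak e_{6(-26)},\quad \mathfrak e_{6(-14)},\quad \mathfrak e_{7(-25)}.
\end{gathered}
\end{equation}
\end{theorem}

We study the map $\mu:KQ/(Q\cap P)\to Y(Q,P)$. It need not be small or even generically finite, but its scheme-theoretic fibers are smooth. For such a map, a general conormal vector cuts out a smooth subvariety $F_\xi$ of each fiber $F$. Theorem \ref{t:criterion} says that all simple summands of $\mu_*\Q$ have irreducible singular support exactly when all the maps $H^*(F)\to H^*(F_\xi)$ are surjective. The criterion of \cite[Theorem 2.2]{GJL} is the case in which $F_\xi$ is empty away from the open stratum. For $GL(p)\times GL(q)$, surjectivity reduces to a statement about quivers of type $A$.

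As an application, for the pairs in \eqref{e:list} the local Euler obstructions of $Y(Q,P)$ are the dimensions of its intersection cohomology stalks, so they are positive. For every pair we obtain a recursion for the equivariant Chern-Mather classes of these varieties, extending \cite[Corollary 6.4]{GJL}. We do not address the Schubert positivity conjecture of \cite{GJL}.

Irreducibility was known for Schubert varieties in Grassmannians \cite{BFL} and in simply laced minuscule spaces \cite{MS}, and for $GL(p)\times GL(q)$-orbit closures in Grassmannians by work of Timchenko \cite{Ti}, who also treats orthogonal and symplectic orbits there. Aluffi \cite{Al} has a criterion closely related to that of \cite{GJL}. Reducible examples in type $A$ are due to Kashiwara and Saito \cite{KSa} and to Barchini, Somberg and Trapa \cite{BST}. Our tools also have precedents. Evens and Mirkovi\'c \cite{EM} computed characteristic cycles by Fourier transform, and Nakajima \cite{Na} used that transform to pass from direct images to quiver Grassmannians. The surjectivity we need for quiver Grassmannians is a special case of results of Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}; we give a direct argument which also allows a skew form.

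The paper is organized as follows. Section \ref{s:criterion} proves the criterion, and Section \ref{s:zero} gives ways of checking its hypothesis. Section \ref{s:orbits} describes the fibers of $\mu$ for general $G$ and $K$. Section \ref{s:irr} proves irreducibility; Theorem \ref{t:main} needs only its first subsection. Section \ref{s:red} treats the pairs outside \eqref{e:list}. Section \ref{s:CM} concerns Chern-Mather classes, and Section \ref{s:ex} contains examples.

\section{Smooth fibers and characteristic cycles}\label{s:criterion}

In this section we replace smallness by a condition which is both necessary and sufficient. Cohomology has rational coefficients, and direct images are derived. Our reference for microlocal sheaf theory is \cite{KS}.

Let $\cE$ be a globally generated vector bundle on a smooth projective variety $F$, possibly disconnected. Write $F_\xi$ for the zero scheme of a section $\xi$. A general member of any generating space of sections is transverse to the zero section. The transverse sections form a connected open subset of $H^0(F,\cE)$, so by Ehresmann's theorem the following condition does not depend on $\xi$.

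\begin{definition}
The bundle $\cE$ is \emph{mild} if $H^*(F)\to H^*(F_\xi)$ is surjective for a transverse section $\xi$. We allow $F_\xi$ to be empty.
\end{definition}

Let $R$ be a vector space with a surjection $R\otimes\cO_F\to\cE$, and let $\cK\subset F\times R$ be the kernel. The projection $h:\cK\to R$ has fibers $F_\xi$, and the groups $H^*(F_\xi)$ form a local system on a dense open subset of $R$.

\begin{lemma}\label{l:monodromy}
The bundle $\cE$ is mild if and only if this local system is constant.
\end{lemma}

\begin{proof}
Classes restricted from $F$ are monodromy invariant, which gives one implication. By the decomposition theorem, $h_*\Q_\cK$ is a sum of shifted simple perverse sheaves. If the local system is constant, the summands with full support are constant sheaves on $R$, and the others vanish at a general $\xi$. Hence $H^*(F)=H^*(\cK)\to H^*(F_\xi)$ is surjective.
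\end{proof}

Let $f:Z\to X$ be a projective morphism of smooth irreducible varieties with smooth scheme-theoretic fibers. (In the terminology of \cite{GJL}, the fibers are smooth and strongly reduced.) A \emph{simple summand} of $f_*\Q_Z$ is a simple perverse sheaf which is a direct summand up to shift. Fix a Whitney stratification of $X$, with connected strata, such that $f_*\Q_Z$ is constructible and the scheme $f^{-1}(O)$ is smooth over $O$ for each stratum $O$. This is possible by generic flatness. If $f$ is equivariant for a connected group with finitely many orbits on $X$, the orbits will do.

Let $x\in O$ and $F=f^{-1}(x)$, and let $R$ be the conormal space to $O$ at $x$. For $z\in F$, the map $df_z$ has kernel $T_zF$, and its image contains $T_xO$. Therefore the spaces $\operatorname{im}(df_z)/T_xO$ form a subbundle $N$ of $F\times R^*$. Put $\cE_x=N^*$. This is a quotient of $R\otimes\cO_F$, and for $\xi\in R$,
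\[
F_\xi=\{z\in F\mid \xi\circ df_z=0\}.
\]
Let $n_O$ be the Euler characteristic of $F_\xi$ for general $\xi$.

\begin{theorem}\label{t:criterion}
With this notation, the following hold.
\begin{enumerate}
\item The bundle $\cE_x$ is mild if and only if every simple summand of $f_*\Q_Z$ whose singular support contains $T_O^*X$ has support $\overline O$.
\item If all the $\cE_x$ are mild, then $\CC_{f(Z)}$ is irreducible.
\item As constructible functions, $f_*1_Z=\sum_O n_O\Eu_{\overline O}$, where $\Eu$ is the local Euler obstruction.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $X$ by a normal slice to $O$ at $x$ which is transverse to all strata, and $Z$ by its preimage. The slice is transverse to $f$, so $Z$ remains smooth. Now $T_xX=R^*$, and $N$ is the normal bundle of $F$ in $Z$. Each of the original simple summands restricts, after a shift, to a perverse sheaf $\cP$ on the slice, and the multiplicity of $T^*_OX$ becomes that of $T_x^*X$. If the original support is $\overline O$, then $\cP$ is supported at $x$. Otherwise the support condition for intersection cohomology gives $H^0(\cP)_x=0$.

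Let $\spe$ denote specialization at $x$, and $\Phi$ the Fourier-Sato transform from $R^*$ to $R$. We use these standard facts \cite[Chapters III, IV, IX, X]{KS}. The functor $\spe$ preserves perversity, and $(\spe\cP)_0=\cP_x$. Up to shift, $\Phi$ is an equivalence between the categories of conic perverse sheaves, and it takes the skyscraper at $0$ to the constant sheaf. The generic rank of $\Phi\spe\cP$ is the multiplicity of $T_x^*X$ in the characteristic cycle of $\cP$.

Since $F$ is the scheme-theoretic fiber, the deformation of $Z$ to the normal cone of $F$ is proper over the deformation of $X$ to the normal cone of $x$. Nearby cycles commute with proper direct images, so
\[
\spe f_*\Q_Z=g_*\Q_N,
\]
where $g:N\to R^*$ is the projection. The map $g$ is proper and $N$ is smooth. By the decomposition theorem, each $\spe\cP$ is semisimple. The Fourier-Sato transform of the constant sheaf on a subbundle is the constant sheaf on its annihilator, shifted by twice the rank. Since $N^\perp=\cK$, we obtain
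\begin{equation}\label{e:fourier}
\Phi\spe f_*\Q_Z\cong h_*\Q_\cK,
\end{equation}
up to an even shift on each component of $\cK$. Thus the local system of Lemma \ref{l:monodromy} is the direct sum of the generic local systems of the sheaves $\Phi\spe\cP$.

If $\cP$ is supported at $x$, its local system is constant. Suppose instead that $H^0(\cP)_x=0$. Then $\spe\cP$ has no skyscraper summand at $0$, so the semisimple sheaf $\Phi\spe\cP$ has no constant summand. Its generic local system is therefore constant only if it is zero. Together with Lemma \ref{l:monodromy}, this proves (1). Part (2) follows because $\IC_{f(Z)}$ is a simple summand of $f_*\Q_Z$.

By Kashiwara's index formula, the coefficient of $\Eu_{\overline O}$ in $f_*1_Z$ is the Euler characteristic of a general stalk of $\Phi\spe f_*\Q_Z$. By \eqref{e:fourier} this equals $n_O$, which proves (3).
\end{proof}

\begin{remark}
Suppose $f$ is a small resolution of its image, and $O$ is not the open stratum of the image. On each component $F'$ of $F$, the rank of $\cE_x$ is $\dim Z-\dim O-\dim F'>\dim F'$. So $F_\xi$ is empty, and we recover \cite[Theorem 2.2]{GJL}.
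\end{remark}

\section{Generalities on zero loci}\label{s:zero}

This section provides a supply of mild bundles. The main result is Proposition \ref{p:quiver}. All bundles to which we apply the definition are globally generated.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item An external direct sum of mild bundles on a product is mild. So is a bundle with a trivial summand $\cO_F$, or of rank greater than $\dim F$.
\item Let $F'$ be the zero locus of a transverse section of $\cE'$. If $\cE'\oplus\cE''$ is mild, then so is $\cE''|_{F'}$. The converse holds if $\cE'$ is mild.
\item Suppose $R\otimes\cO_F\to\cE$ is a surjection which is equivariant for a connected group $\Gamma$. If $\Gamma\xi$ is open in $R$ and the stabilizer $\Gamma_\xi$ has connected image in $\operatorname{Aut}(F)$, then $\cE$ is mild.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) is the K\"unneth formula, and in the other two cases the general zero locus is empty. For (2), take a general section of $\cE''$ and factor the restriction map through $H^*(F')$. In (3), the family of zero loci over the open orbit is $\Gamma\times^{\Gamma_\xi}F_\xi$. Its monodromy comes from the action of $\Gamma_\xi$ on $H^*(F_\xi)$, which is trivial. Now apply Lemma \ref{l:monodromy}.
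\end{proof}

\begin{lemma}\label{l:skew}
A parabolic subgroup $P\subset GL(U)$ has an open orbit with connected stabilizer in each of $\Lambda^2U$, $\Lambda^2U\oplus U$ and $\Lambda^2U\oplus U^*$.
\end{lemma}

\begin{proof}
First consider a Borel subgroup $B$, the stabilizer of a complete flag in $U^*$. A general skew form on $U^*$ is nondegenerate on the even-dimensional members of the flag. Taking successive orthogonal complements splits $U^*$ canonically into planes, each with a marked line, together with the radical if $\dim U$ is odd. Hence these forms make up one $B$-orbit. The stabilizer is a product of Borel subgroups of $SL(2)$, with a factor $\C^*$ in the odd case. It is connected, and has a free open orbit in $U$ and in $U^*$. This proves the lemma for $B$.

If $P\supset B$ and $\xi$ lies in the open $B$-orbit, then $P_\xi/B_\xi$ is open in $P/B$. It is therefore connected, and so is $P_\xi$.
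\end{proof}

By $\Fl(U)$ we mean a variety of chains $S=E_1\subseteq\dots\subseteq E_r=L$ of subspaces of $U$ with fixed dimensions, where $r\ge1$. Repetitions and the subspaces $0$ and $U$ are allowed. We call $S^*$ and $U/L$ the \emph{end bundles}, attached to the members $S$ and $L$ respectively.

On a product $F=\prod_a\Fl(U_a)$, a \emph{framing} is an end bundle or $\cO_F$. A \emph{link} is the tensor product of end bundles from two different factors. A direct sum of framings and links has a \emph{graph}, whose vertices are the members of all the flags. Consecutive members of a flag are joined by an edge, and each link contributes an edge between the members to which its two end bundles are attached. Framings contribute nothing.

\begin{proposition}\label{p:quiver}
Let $\cE$ be a direct sum of framings and links on $F$.
\begin{enumerate}
\item If its graph is a disjoint union of simply laced Dynkin diagrams, then $\cE$ is mild.
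\item Suppose the graph is a path, $E\subseteq U_a$ is an end vertex of the path, and $C$ is $E^*$ or $U_a/E$. Then $\cE\oplus\Lambda^2C$ is mild. So is $\cE\oplus(H\otimes C/H)$ on the projective bundle of hyperplanes $H\subset C$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $\Fl(U)$ is the zero locus of a transverse section of $\bigoplus_i\Hom(E_i,U/E_{i+1})$ on a product of Grassmannians. By Lemma \ref{l:basic}(2), we may assume that $F$ is a product of Grassmannians of subspaces $S_i\subseteq U_i$, one for each vertex. Put $C_i=U_i/S_i$. Dualizing $U_i$ interchanges $S_i^*$ and $C_i$. Since the graph is a forest, we can dualize vertex by vertex so that every link has the form $\Hom(S_i,C_j)$. We record such a link by an arrow $i\to j$.

In (2), we start this process at the given end vertex $e$, arranging that $C=C_e$. Adjoin a copy $e'$ of $e$ and an arrow $e\to e'$, and use $C_{e'}$ in place of $C$. The new link cuts out the diagonal $S_e=S_{e'}$, so by Lemma \ref{l:basic}(2) it suffices to treat the new bundle. Thus we may assume that no arrow leaves $e$, and that $S_e^*$ is not among the framings.

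We remove the framings by induction on $\sum\dim U_i$. A trivial summand or an empty zero locus finishes the proof. A general section of $S_i^*$ cuts out the Grassmannian of a hyperplane in $U_i$. On it $C_i$ gains a trivial summand, which creates a framing $S_j^*$ for each arrow $j\to i$. A general section of $C_i$ cuts out the Grassmannian of a quotient of $U_i$ by a line. On it $C_i$ is unchanged and $S_i$ gains a trivial summand, which creates a framing $C_j$ for each arrow $i\to j$. In both cases the framing we used is mild, since the cohomology of its zero locus is generated by tautological Chern classes. Neither operation changes $C_e$ or creates $S_e^*$. By Lemma \ref{l:basic}(2), we may assume there are no framings.

Let $\Gamma=\prod GL(U_i)$ and $R=\bigoplus_{i\to j}\Hom(U_i,U_j)$. By Gabriel's theorem there is an open orbit $\Gamma\xi$ in $R$. The stabilizer $\Gamma_\xi$ is open in the vector space of endomorphisms of $\xi$, so it is connected. Lemma \ref{l:basic}(3) gives (1).

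For (2), we claim that $\Gamma_\xi$ maps onto a parabolic subgroup of $GL(U_e)$. Let $P\subset GL(U)$ be the stabilizer of a flag, and let $\phi:U\to U'$ be linear. A basis of $U$ adapted to both the flag and $\ker\phi$ shows that the stabilizer of $\phi$ in $P\times GL(U')$ maps onto the stabilizer in $GL(U')$ of the image flag, with $\phi(U)$ included. The analogous statement for $\phi:U'\to U$ follows by duality. Induction along the path proves the claim. The kernel of $\Gamma_\xi\to GL(U_e)$ is open in an affine space, hence connected.

By Lemma \ref{l:skew}, $\Gamma$ therefore has an open orbit with connected stabilizer in $R\oplus\Lambda^2U_e$. This space generates both bundles in (2), because $H\otimes C/H=\Lambda^2C/\Lambda^2H$. Apply Lemma \ref{l:basic}(3) again.
\end{proof}

\section{$K$-orbit closures}\label{s:orbits}

In this section $G$ and $\theta$ are arbitrary. We show that Theorem \ref{t:criterion} applies to $Y(Q,P)$, and describe the bundles $\cE_x$.

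\subsection{Definitions and notation}
Write $\fg=\fk\oplus\fp$ for the eigenspace decomposition of $\theta$. Identify $\fg$ with $\fg^*$ by a nondegenerate form invariant under $G$ and $\theta$. Subscripts such as $\fp_{\nu>0,\lambda=0}$ denote sums of weight spaces for commuting cocharacters, and $P(\lambda)$ is the parabolic subgroup with Lie algebra $\fg_{\lambda\ge0}$. Commuting cocharacters $\lambda,\nu$ are \emph{compatible} if $\fg_{\lambda<0,\nu>0}=0$. Equivalently, they lie in a common closed Weyl chamber.

Let $\lambda,\nu$ be cocharacters of $K$ which are compatible in $G$. Let $M$ be the product of those almost simple factors of the centralizer $Z_K(\nu)$ which are not centralized by $\lambda$. Define the flag variety
\[
F(\lambda,\nu)=M/(M\cap P(\lambda)),
\]
and let $\cE(\lambda,\nu)$ be the homogeneous bundle on it with fiber
\[
\fp_{\nu>0}/\fp_{\nu>0,\lambda>0}\cong\fp_{\nu>0,\lambda=0}.
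\]
The unipotent radical of $M\cap P(\lambda)$ acts trivially on this fiber. So $\cE(\lambda,\nu)$ is a direct sum of irreducible homogeneous bundles, and any homogeneous direct summand is isomorphic to a sum of some of them.

Let $Q$ and $P$ be as in the introduction. The orbit $KQ/Q$ is closed in $G/Q$, so $Z=KQ/(Q\cap P)$ is smooth, irreducible and projective. The natural map $\mu:Z\to G/P$ has image $Y(Q,P)$. We view $Z$ as the variety of pairs consisting of a $K$-conjugate of $Q$ and a $G$-conjugate of $P$ which share a Borel subgroup. We stratify $G/P$ by its $K$-orbits.

\subsection{Fibers}

\begin{proposition}\label{p:fiber}
The scheme-theoretic fibers of $\mu$ are smooth. Each connected component of $\mu^{-1}(x)$ has the form $F(\lambda,\nu)$ for compatible cocharacters $\lambda,\nu$ of $K$, and on it $\cE_x$ is a homogeneous direct summand of $\cE(\lambda,\nu)$. If $x$ is a $\theta$-stable parabolic subgroup, this summand is all of $\cE(\lambda,\nu)$.
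\end{proposition}

\begin{proof}
Let $z\in\mu^{-1}(x)$. After renaming, $z=(Q,P)$. Every Borel subgroup contains a $\theta$-stable maximal torus. Choose one inside a Borel subgroup of $G$ contained in $Q\cap P$, and write $Q=P(\lambda)$ and $P=P(\eta)$ for compatible cocharacters of this torus. Replacing $\lambda$ by $\lambda+\theta\lambda$, we may assume $\theta\lambda=\lambda$. Then $\lambda$ is also compatible with $\theta\eta$. Put
\[
\nu=\eta+\theta\eta .
\]
Both $\lambda$ and $\nu$ are cocharacters of $K$. If a root $\alpha$ has $\alpha(\lambda)>0$, then $\alpha(\eta)\ge0$ and $\alpha(\theta\eta)\ge0$. It follows that $\lambda$ and $\nu$ are compatible, and that $\eta$ centralizes $\fg_{\nu=0,\lambda\ne0}$. Since $\fk_{\nu=0,\lambda\ne0}$ generates $\fm=\operatorname{Lie}M$, the group $M$ centralizes $\eta$. In particular $M\subset K\cap P$, and the fiber contains $Mz=F(\lambda,\nu)$.

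The fiber is the scheme-theoretic intersection of $KQ/Q$ and $PQ/Q$. Inside $T_Q(G/Q)=\fg_{\lambda<0}$, its tangent space at $z$ is $\fk_{\lambda<0}\cap\fg_{\eta=0}$. A vector of $\fk$ centralized by $\eta$ is centralized by $\theta\eta$, hence by $\nu$. So this tangent space is $\fm_{\lambda<0}=T_z(Mz)$, and the fiber is smooth at $z$. As $z$ was arbitrary and $Mz$ is projective, $Mz$ is the component through $z$.

The conormal space to $Kx$ at $x$ is $R=\fp\cap\fg_{\eta>0}$. It is $\theta$-stable, so it lies in $\fg_{\theta\eta>0}$, hence in $\fp_{\nu>0}$. If $P$ is $\theta$-stable then $R=\fp_{\nu>0}$. The image of $d\mu_z$ is the image of $\fk+\fg_{\lambda\ge0}$, whose annihilator in $R$ is $R_{\lambda>0}$. Thus on $Mz$ the bundle $\cE_x$ is homogeneous with fiber $R/R_{\lambda>0}$. Finally, $R$ has a complement in $\fp_{\nu>0}$ stable under the reductive group $M\lambda(\C^*)$.
\end{proof}

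\section{Irreducible characteristic cycles}\label{s:irr}

This section is devoted to the following result.

\begin{theorem}\label{t:mild}
For each pair in \eqref{e:list} and all compatible cocharacters $\lambda,\nu$ of $K$, every homogeneous direct summand of $\cE(\lambda,\nu)$ is mild.
\end{theorem}

By Proposition \ref{p:fiber} and Theorem \ref{t:criterion}, it follows that every simple summand of $\mu_*\Q_Z$ has irreducible singular support, and that $\CC_{Y(Q,P)}$ is irreducible. The varieties $Y(Q,P)$ depend only on the semisimple part of $\fg$ with its involution. They are products over the simple factors of the real form, and compact factors contribute flag varieties. Characteristic cycles are multiplicative, so Theorem \ref{t:mild} gives the ``if'' part of Theorem \ref{t:class}. Below we write $F=F(\lambda,\nu)$.

\subsection{The case $G=GL(n)$ and $K=GL(p)\times GL(q)$}\label{ss:A}
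Let $V=\C^n=V^+\oplus V^-$ be the decomposition preserved by $K$. By compatibility, $V$ has an ordered basis of weight vectors, each in $V^+$ or $V^-$, along which the weights of both $\lambda$ and $\nu$ weakly decrease. The eigenspaces of either cocharacter are then spanned by intervals of the basis.

Let $U_1,\dots,U_m$ be, in order, the eigenspaces of $\nu$ on which $\lambda$ is not scalar. The filtration by decreasing $\lambda$-weight gives a flag $S_a\subset\dots\subset L_a$ of proper nonzero subspaces of $U_a$. Intersecting with $V^\pm$, we obtain
\[
F=\prod_{a=1}^m\Fl(U_a^+)\times\Fl(U_a^-).
\]

Split an eigenspace $D$ of $\lambda$ into its $\nu$-weight spaces, and suppose there are at least two of these pieces. As a bundle on $F$, the first piece is trivial or equals some $U_a/L_a$. The last is trivial or equals some $S_b$. Those in between are whole eigenspaces of $\nu$, and are trivial. If both $U_a/L_a$ and $S_b$ occur, then $b=a+1$.

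The space $\fg_{\nu>0,\lambda=0}$ is the sum, over all $D$, of the spaces of maps from a piece of $D$ to an earlier piece. Its intersection with $\fp$ consists of the maps which reverse signs. Therefore $\cE(\lambda,\nu)$ is a sum of framings and of some of the links
\begin{equation}\label{e:links}
\Hom(S_{a+1}^+,U_a^-/L_a^-),\qquad \Hom(S_{a+1}^-,U_a^+/L_a^+),
\end{equation}
each taken at most once. The same is true of any homogeneous direct summand. The graph is contained in two disjoint paths, one through the flags in $U_1^+,U_2^-,U_3^+,\dots$ and one through those in $U_1^-,U_2^+,U_3^-,\dots$. Proposition \ref{p:quiver}(1) proves Theorem \ref{t:mild} for $\mathfrak{su}(p,q)$.

For $\mathfrak{sl}(n,\C)$ we may take $K=GL(V)$ and $\fp\cong\mathfrak{gl}(V)$, and the same argument applies with the signs erased.

\begin{proof}[Proof of Theorem \ref{t:main}]
By McGovern's theorem \cite{Mc} (see \cite[Section 4.4]{GJL}), $X_{v_0}$ is smooth exactly when $v_0$ is a concatenation of clans of open orbits, say of signatures $(p_j,q_j)$. Then $X_{v_0}$ consists of the complete flags which refine a flag of graded subspaces with successive quotients of graded dimensions $(p_j,q_j)$. The stabilizer $Q$ of such a graded flag is $\theta$-stable. So the image of $X_{v_0}$ in $G/P_I$ is a variety $Y(Q,P)$, whose characteristic cycle is irreducible by the above. Pullback along the smooth map $G/B\to G/P_I$, which has connected fibers, preserves this property.
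\end{proof}

\subsection{The quaternionic cases}\label{ss:quat}
Let $V$ be the standard representation, which now carries a $K$-invariant bilinear form. For $\mathfrak{sl}(n,\mathbb H)$, the space $V$ is symplectic and ungraded, and $\fp=\Lambda^2V$ up to a trivial summand of weight zero. For $\mathfrak{sp}(p,q)$, the spaces $V^\pm$ are symplectic and $\fp=V^+\otimes V^-$. For $\mathfrak{so}^*(2n)$, they are dual to each other and $\fp=\Lambda^2V^+\oplus\Lambda^2V^-$.

Choose a basis $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$ of graded weight vectors, with $e_i$ dual to $e_{-i}$, for which $\lambda$ and $\nu$ are dominant. In the first two cases the weights weakly decrease along this basis. For $\mathfrak{so}^*(2n)$ we only know that $\lambda_1\ge\dots\ge\lambda_{n-1}\ge|\lambda_n|$, and likewise for $\nu$. Only the signs of the roots on $\lambda$ and $\nu$ matter, so here we may assume $\lambda_n\in\{0,\pm\lambda_{n-1}\}$ and $\nu_n\in\{0,\pm\nu_{n-1}\}$. After possibly exchanging $e_n$ and $e_{-n}$, either the weights weakly decrease, or
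\begin{equation}\label{e:opposite}
\nu_{n-1}=\nu_n>0,\qquad \lambda_{n-1}=-\lambda_n>0.
\end{equation}

Suppose first that the weights weakly decrease, and use the notation of Section \ref{ss:A}. Now $U_a$ is dual to $U_{m+1-a}$, and the flags in these spaces determine each other. Taking adjoints pairs off the spaces of maps between pieces. The bundle $\cE(\lambda,\nu)$ receives one member of each pair, and the part lying in $\fp$ of each space paired with itself.

If $m=2k$, then $F$ is the product of the flag varieties with $a\le k$. Besides framings and links \eqref{e:links} between these factors, there is at most one further term. With $C=U_k/L_k$, in the three cases it is
\[
\Lambda^2C,\qquad C^+\otimes C^-,\qquad \Lambda^2C^+\oplus\Lambda^2C^-.
\]
The second is a link joining the two paths into one. The exterior squares sit at end vertices of different paths. So Proposition \ref{p:quiver} and Lemma \ref{l:basic}(1) apply to every homogeneous summand.

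If $m=2k+1$, then $F$ has an additional factor, which parametrizes self-dual flags in $U_{k+1}$. Only framings and links \eqref{e:links} occur. For $\mathfrak{so}^*(2n)$ the additional factor is $\Fl(U_{k+1}^+)$, with $(S_{k+1}^-)^*=U_{k+1}^+/L_{k+1}^+$. It joins the two paths into one. In the other two cases each path ends in a variety of isotropic flags in a symplectic space. This is the zero locus, in an ordinary flag variety, of a transverse section of $\Lambda^2E^*$, where $E$ is the largest isotropic member. Proposition \ref{p:quiver} and Lemma \ref{l:basic}(1),(2) again give mildness.

It remains to treat \eqref{e:opposite}. Put $V_1=\langle e_1,\dots,e_n\rangle$, and say $e_n\in V^+$. The centralizer of $\nu$ lies in $GL(V_1)$, and $\fg_{\nu>0}=\mathfrak{gl}(V_1)_{\nu>0}\oplus\Lambda^2V_1$. Apply Section \ref{ss:A} to $V_1$, and write $U=U_m^+$ and $H=L_m^+$, a hyperplane in $U$. Then $\cE(\lambda,\nu)$ is the sum of the bundle found there and $D^+\otimes U/H$, where $D\subset V_1$ is the $\lambda$-eigenspace containing $e_{n-1}$.

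If $S_m\ne L_m$, then $D^+=H/E$, where $E$ is the member preceding $H$. No other summand involves $H$. Deleting $H$ makes $E$ an end vertex, so the last assertion of Proposition \ref{p:quiver}(2) covers the new summand.

If $S_m=L_m$, then $\Fl(U_m^-)$ is a point; we discard it and regard links to it as framings. The bundle $D^+\otimes U/H$ is a sum of framings, possibly a link from $H$ to $L_{m-1}^+$, and $H\otimes U/H$. Without the last term the graph is a union of paths. A general section of the last term is a skew form on $U^*$, and vanishes where the annihilator of $H$ lies in the radical. This happens for at most one $H$. So that term is mild, and on its zero locus the links at $H$ become framings. Lemma \ref{l:basic}(2) completes the proof for these three families.

\subsection{Some small representations}\label{ss:small}
For the remaining pairs we use branching rules. Choose a maximal torus $T\subset K$ containing the images of $\lambda$ and $\nu$, and positive roots for which both are dominant. The group $MT$ is a Levi subgroup of $K$.

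For an irreducible $M$-module $W$, let $\cE(W)$ be the quotient of $W\otimes\cO_F$ whose fiber is the lowest $\lambda$-weight space of $W$. Extend this notation additively. The standard module of a factor $SL(U)$ and its dual give end bundles. A tensor product of two such modules for different factors gives a link.

Decompose $\fp_{\nu>0}$ into irreducible $MT$-modules. A summand $W'$ contributes $\cE(W')$ to $\cE(\lambda,\nu)$ if its lowest $\lambda$-weight is zero, and contributes nothing otherwise. We must show that $\cE(W)$ is mild whenever $W$ is a sum of contributing summands. By Lemma \ref{l:basic}(1), we may assume that $W$ has no trivial summand. We denote modules by their dimensions.

\begin{lemma}\label{l:small}
The bundle $\cE(W)$ is mild if $M=Sp(2k)$ and $W$ is a sum of standard modules. It is also mild in the following cases, where $8$ and $8'$ are any two nonisomorphic irreducible modules of dimension eight.
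\[
\begin{array}{c|cccccc}
M&Spin(2k)&Spin(7)&Spin(8)&Spin(10)&Spin(10)&E_6\\
W&2k&8&8\oplus8'&16&10\oplus16&27\\ \hline
A&Spin(2k-1)&G_2&G_2&(\C^*\cdot Spin(7))\ltimes\C^8&Spin(7)&F_4
\end{array}
\]
\end{lemma}

\begin{proof}
In the first case we have framings on a variety of isotropic flags, which were handled in Section \ref{ss:quat}. In the others, let $\Gamma$ be the product of $M$ with the scalars on each summand. Then $\Gamma$ has an open orbit in $W$. The image in $M$ of the generic stabilizer is generated by the center of $M$ and the connected group $A$ in the table (see \cite{Ig,SK}). Indeed, the scalars which preserve the invariant forms on $2k$, $8$, $8\oplus8'$, $10\oplus16$ and $27$ form groups of orders $2,2,4,4,3$, and all are realized by the center. Lemma \ref{l:basic}(3) applies.
\end{proof}

For $\mathfrak{sl}(3,\R)$, either $\nu=0$ and $\cE(\lambda,\nu)=0$, or $F$ is a point.

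For $\mathfrak{so}(p,1)$, and for $\mathfrak{so}(p,2)$ with $p$ even, we have $\fp=\C^p\otimes\C^q$ with $q\le2$, and $M\subset SO(p)$. The group $M$ is a product of special linear groups and at most one $SO(r)$, with $r\equiv p\pmod2$. The module $\C^p$ is a sum of trivial modules, standard modules of the special linear factors and their duals, and $\C^r$. Since $\nu$ acts trivially on $\C^r$, this module does not occur in $W$ if $q=1$. It occurs at most once if $q=2$, and then $r$ is even. Hence $\cE(W)$ is an external sum of mild bundles.

For $\mathfrak f_{4(-20)}$ and $\mathfrak e_{6(-26)}$ we use the fact that $W\oplus W^*$ embeds in $\fp_{\nu>0}\oplus\fp_{\nu<0}\subset\fp$. In particular, a self-dual module occurring only once in $\fp$ does not occur in $W$, and $W=0$ if $M=K$. The restrictions of $\fp$ to the other possible $M$ are as follows.
\[
\begin{array}{l|l||l|l}
\multicolumn{2}{c||}{K=Spin(9),\ \fp=16}&\multicolumn{2}{c}{K=F_4,\ \fp=26}\\ \hline
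B_3&8^{\oplus2}&B_3&7\oplus8^{\oplus2}\oplus1^{\oplus3}\\
A_1B_2&(2,4)\oplus(1,4)^{\oplus2}&C_3&14\oplus6^{\oplus2}\\
B_2&4^{\oplus4}&B_2&5\oplus4^{\oplus4}\oplus1^{\oplus5}\\
A_3&6\oplus4\oplus4^*\oplus1^{\oplus2}&\subset A_2A_2&(1,8)\oplus(3,3)\oplus(3^*,3^*)\\
A_1A_1&(2,2)\oplus(2,1)^{\oplus2}\oplus(1,2)^{\oplus2}\oplus1^{\oplus4}&&\\
\subseteq A_2B_1&(3,2)\oplus(3^*,2)\oplus(1,2)^{\oplus2}&&
\end{array}
\]
In the last entry of each list, $M$ has at most one factor in each of the two displayed factors, embedded in the standard way. For $F_4$, the adjoint module of the second factor of $M$ then occurs only once. Thus when $M$ has type $A$, the bundle $\cE(W)$ is a sum of framings and at most one link, and Proposition \ref{p:quiver}(1) applies. Otherwise $W$ is a sum of standard symplectic modules or at most one spin module of $Spin(7)$, and Lemma \ref{l:small} applies.

\subsection{The exceptional Hermitian cases}
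For $\mathfrak e_{7(-25)}$ we have $\fp=\fp^+\oplus\fp^-$, where $\fp^+$ is the module $27$ of $E_6$ and $\fp^-$ is its dual. For $\mathfrak e_{6(-14)}$ the same holds with the submodule $16\subset27$ of the Levi factor $Spin(10)\subset E_6$. We have $\fp_{\nu>0}\cong\fp^+_{\nu>0}\oplus(\fp^+_{\nu<0})^*$. So in both cases $M$ is the derived group of a Levi subgroup of $E_6$, and $W$ is obtained from a submodule of $27|_M$ by dualizing some summands. Normalize roots to have square length $2$.

\begin{lemma}\label{l:roots}
Let $W_1\neq W_2$ be contributing summands, both in $\fp^+$ or both in $\fp^-$, with lowest weights $\beta_1,\beta_2$. Suppose some simple factor of $M$ acts nontrivially on both. Then, after possibly exchanging them, $(\beta_1,\alpha)\le(\beta_2,\alpha)$ for every root $\alpha$ of $M$ with $\alpha(\lambda)>0$.
\end{lemma}

\begin{proof}
Since $\fp^\pm$ is abelian, two distinct roots in it have inner product $0$ or $1$. On the Weyl group of $M$, the function $w\mapsto(\beta_1,w\beta_2)$ is nonconstant, and it is largest at $w=1$. Hence $(\beta_1,\beta_2)=1$, and $\gamma=\beta_1-\beta_2$ is a root of $K$ with $\gamma(\lambda)=0$. It is not a root of $M$, as $W_1\ne W_2$.

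If $\gamma(\nu)=0$, then $\gamma$ belongs to another factor of $Z_K(\nu)$ and is orthogonal to all roots of $M$. Otherwise we may assume $\gamma(\nu)>0$. If $(\gamma,\alpha)>0$, then $\gamma-\alpha$ is a root which is positive on $\nu$ and negative on $\lambda$. This contradicts compatibility.
\end{proof}

The Levi subgroups of $E_6$ fall into three groups.

\emph{Case 1: all factors of $M$ have type $A_1$ or $A_2$.} Up to conjugacy, the factors lie in different factors of $SL(3)^3$, for which $27=(3,3^*,1)\oplus(1,3,3^*)\oplus(3^*,1,3)$. So $\cE(W)$ is a sum of framings and links, with at most one link between any two factors.

Suppose there were three links. Two of them would satisfy the hypotheses of Lemma \ref{l:roots}. Let $\alpha$ be the highest root of the factor which acts on $W_2$ but not on $W_1$. Then $\alpha(\lambda)>0$ and $(\beta_2,\alpha)<0=(\beta_1,\alpha)$, a contradiction. The graph is therefore a forest. Writing the flags without repeated or trivial members, it has at most five vertices, each of valency at most three. Its components are Dynkin diagrams, and Proposition \ref{p:quiver}(1) applies.

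\emph{Case 2: $M$ has type $E_6$, $D_5$ or $D_4$.} The restrictions of $27$ are $27$, $16\oplus10\oplus1$ and $8\oplus8'\oplus8''\oplus1^{\oplus3}$. Up to automorphisms of $M$, Lemma \ref{l:small} covers everything except $W=8\oplus8'\oplus8''$. In that case Lemma \ref{l:roots} applies to two of the summands. Number the simple roots of $D_4$ so that $\alpha_2$ is the branch node and $(\beta_1,\alpha_1)=(\beta_2,\alpha_3)=-1$. The lemma forces $\alpha_2+\alpha_3+\alpha_4$ to vanish on $\lambda$. Then $F$ is a quadric of dimension $6$, while $\cE(W)$ has rank $1+4+4$. So $\cE(W)$ is mild.

\emph{Case 3: $M$ is $SL(U)$ or $SL(U)\times SL(2)$, with $k=\dim U\in\{4,5,6\}$.} Up to conjugacy $M\subset SL(6)\times SL(2)$, for which $27=\Lambda^2\C^6\oplus((\C^6)^*\otimes\C^2)$. If $W$ contains neither $\Lambda^2U$ nor its dual, we have framings and at most one link. So assume $\Lambda^2U\subset W$.

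A framing $\cO(1)$ on the factor $\P^1$ cuts that factor down to a point, and turns the link, if present, into a framing. By Lemma \ref{l:basic}, we may therefore assume
\[
W=\Lambda^2U\oplus(U\otimes A)\oplus(U^*\otimes A'),\qquad \dim A+\dim A'\le8-k .
\]
Here $A\oplus A'$ is a trivial module, apart from at most one copy of the standard module $\C^2$ of $SL(2)$.

Suppose the smaller of $A,A'$ has dimension at most one, and call the other $D$. Let $\Gamma_D\subset GL(D)$ be the stabilizer of $\C^2$ if that module is present, and $GL(D)$ otherwise. The group $GL(U)\times\Gamma_D$ acts on $F$, $W$ and $\cE(W)$. A general element of the summand involving $D$ is an injection of $D^*$ into $U$ or $U^*$. These injections form one orbit, whose stabilizer maps isomorphically onto a parabolic subgroup of $GL(U)$. Lemmas \ref{l:skew} and \ref{l:basic}(3) show that $\cE(W)$ is mild.

There remains the case $k=4$ and $\dim A=\dim A'=2$. As $\Lambda^2U$ is self-dual, we may assume $A$ is trivial. A general section consists of a symplectic form on $U$, a plane $\Pi\subset U$, and a map $\phi:U\to A'$ with kernel a plane $\Pi'$. The bundle $\cE(\Lambda^2U\oplus(U\otimes A))$ is mild by the previous paragraph. Let $F'\subset\Fl(U)$ be its zero locus.

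On $F'$ we have $L\supset\Pi$, and a two-dimensional member of the flag must be Lagrangian. Since $\Pi$ is not Lagrangian and the form is nondegenerate, $F'$ is empty unless the flag has dimensions $(1,3)$, $(2,3)$ or $(1,2,3)$. For $(1,3)$ the condition imposed by the form is $L=S^\perp$. The pairs of orthogonal lines $\ell'\subset\Pi'$, $\ell\subset\Pi^\perp$ form a curve $\Sigma\cong\P^1$, which parametrizes flags $\ell'\subset\ell'+\ell\subset\ell^\perp$. The remaining condition is $\phi(S)=0$ if $A'$ is trivial, and otherwise that $\phi(S)$ lie in the line given by the factor $\P^1$. Omitting this factor when $A'$ is trivial, we find these zero loci of $\cE(W)$.
\[
\begin{array}{c|ccc}
&(1,3)&(2,3)&(1,2,3)\\ \hline
A'\text{ trivial}&\emptyset&\emptyset&\Sigma\\
A'\text{ standard}&\P(\Pi^\perp)&\Sigma&\operatorname{Bl}_\Sigma F'
\end{array}
\]
Restriction of cohomology to a smooth rational curve in a projective variety is surjective. In particular $H^*(F')\to H^*(\Sigma)$ is surjective in the last case. So the cohomology of the blowup is generated by $H^*(F')$ and the exceptional class, which is $c_1(S^*)-c_1(\cO(1))$. Thus $\cE(W)$ is mild in every case, and Theorem \ref{t:mild} is proved. \qed

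\section{Reducible characteristic cycles}\label{s:red}

In this section we prove the ``only if'' part of Theorem \ref{t:class}. A $\theta$-stable Borel subgroup and maximal torus determine a Vogan diagram, which records the action of $\theta$ on the simple roots and marks the fixed ones as compact or noncompact. Every such marked diagram comes from an involution \cite[Chapter VI]{Kn}.

\begin{lemma}\label{l:bad}
Let $\beta$ be a noncompact simple root, and suppose a set $I$ of its neighbors is one of the following:
\begin{enumerate}
\item[(a)] one compact root $\alpha$ with $\langle\beta,\alpha^\vee\rangle\le-2$;
\item[(b)] two orthogonal roots interchanged by $\theta$;
\item[(c)] three compact roots.
\end{enumerate}
Then $Y=Y(P_{\{\beta\}},P_I)$ has reducible characteristic cycle. The same holds when $\theta$ interchanges two copies of a simple algebra, if we use both copies of a configuration of shape \textup{(a)} or \textup{(c)}.
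\end{lemma}

\begin{proof}
Let $x$ be the point given by the $\theta$-stable subgroup $P_I$. The fiber $F=\mu^{-1}(x)$ is the $\theta$-fixed locus in $P_I/B=(\P^1)^{|I|}$, which is connected. By Proposition \ref{p:fiber}, $\cE_x$ is the line bundle of weight $\beta$. It is $\cO(2)$ or $\cO(3)$ on $\P^1$, or $\cO(1,1,1)$ on $(\P^1)^3$. The general zero locus consists of two or three points, or is a del Pezzo surface with $b_2=4$. So $\cE_x$ is not mild. By Theorem \ref{t:criterion}, the conormal bundle of the closed orbit $Kx$ lies in the singular support of a simple summand with larger support.

We check that this summand is $\IC_Y$. Pass to a normal slice at $x$. Now $F$ is a Cartier divisor, so $\mu$ lifts to a proper map to the blowup of $x$. Over the exceptional divisor, the lift is given by a nonzero submodule of the irreducible module $H^0(F,\cE_x)$, so it is a closed embedding there. Hence it is a closed embedding over a neighborhood of that divisor. Thus $\mu$ is an isomorphism onto its image over a punctured neighborhood of $x$, and $\IC_Y$ is the only simple summand whose support properly contains $Kx$.
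\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:class}]
By the product decomposition, it suffices to go through the noncompact simple real Lie algebras not in \eqref{e:list}.

A complex simple algebra not of type $A$ has a multiple bond or a branch node, so Lemma \ref{l:bad} applies. For $\mathfrak{sp}(2n,\R)$ with $n\ge2$, the standard diagram contains (a). The algebras $\mathfrak{so}(3,2)$, $\mathfrak{so}(3,3)$ and $\mathfrak{so}(4,4)$ have the diagrams (a), (b) and (c). Every $\mathfrak{so}(p,q)$ outside \eqref{e:list} has one of these three as the semisimple part of a Levi factor of a $\theta$-stable parabolic, and so has a diagram containing the same configuration.

For the split forms of $G_2$ and $F_4$, let the long root at the multiple bond be the only noncompact simple root. For $\mathfrak e_{6(6)}$, take the nontrivial diagram involution with the branch node noncompact. (For $F_4$ and $E_6$ these diagrams contain $\mathfrak{so}(3,2)$ and $\mathfrak{so}(3,3)$, so the real rank identifies the form.) Letting the branch node $\alpha_4$ of $E_6$, $E_7$, $E_8$ be the only noncompact simple root gives $\dim\fp=40,64,112$, that is, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$, $\mathfrak e_{8(-24)}$. Taking $\alpha_4$ and $\alpha_7$, in Bourbaki's numbering, gives $\dim\fp=70,128$, that is, $\mathfrak e_{7(7)}$, $\mathfrak e_{8(8)}$. Lemma \ref{l:bad} applies to all of these.

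Finally consider $\mathfrak{sl}(n,\R)$ with $n\ge4$, where $K=SO(n)$. Let $Q$ stabilize an isotropic line $\ell$ and $\ell^\perp$, and let $P$ stabilize a plane between them. Then $Y(Q,P)$ is the variety of degenerate planes. Near an isotropic plane the Gram matrix is a submersion to the symmetric $2\times2$ matrices, so $Y(Q,P)$ is locally the product of a smooth variety and the cone $ac=b^2$. At the vertex, the intersection cohomology stalk has dimension $1$ and the Euler obstruction is $0$. The characteristic cycle is therefore reducible.
\end{proof}

\section{Euler obstructions and Chern-Mather classes}\label{s:CM}

In this section $Y=Y(Q,P)$, and $T$ is a maximal torus of $K$. Ohmoto's equivariant MacPherson transformation \cite{Oh} commutes with proper pushforward. It takes $\Eu_Y$ to the Chern-Mather class $c_M^T(Y)$, and the characteristic function of an orbit $O$ to its Chern-Schwartz-MacPherson class $c_{SM}^T(O)$.

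\begin{corollary}
For the pairs in \eqref{e:list}, the value of $\Eu_Y$ on an orbit $O\subset Y$ is the total dimension $d_O\ge1$ of a stalk of $\IC_Y$ on $O$. Hence $c_M^T(Y)=\sum_O d_O\,c_{SM}^T(O)$.
\end{corollary}

\begin{proof}
Irreducibility of $\CC_Y$ says that $\Eu_Y$ is the stalk Euler characteristic of $\IC_Y[-\dim Y]$. This complex has nonzero stalks in degree $0$ on all of $Y$, and no odd cohomology by a theorem of Lusztig and Vogan \cite{LV}.
\end{proof}

\begin{proposition}\label{p:CM}
For any symmetric pair,
\begin{equation}\label{e:CM}
\mu_*(c^T(TZ)\cap[Z]_T)=\sum_{O\subset Y}n_O\,c_M^T(\overline O),\qquad
n_O=\int_{F}\frac{c(TF)\,c_{\mathrm{top}}(\cE_x)}{c(\cE_x)},
\end{equation}
where $x\in O$ and $F=\mu^{-1}(x)$. The open orbit has $n_O>0$. Every $\overline O$ with $n_O\ne0$ has the form $Y(Q',P')$, with $P'$ conjugate to $P$.
\end{proposition}

\begin{proof}
Formula \eqref{e:CM} follows from Theorem \ref{t:criterion}(3) and the Gauss-Bonnet formula for $F_\xi$. Over the open orbit $\cE_x=0$, and $F$ is a union of flag varieties, so $n_O=\chi(F)>0$.

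Suppose $n_O\ne0$. Use the notation of the proof of Proposition \ref{p:fiber} at a component of $F$ on which a general section has a zero. Let $\lambda'$ be the sum of the conjugates of $\lambda$ under the Weyl group of $M$. Since $M$ centralizes $\eta$, the cocharacter $\lambda'$ of $K$ is compatible with $\eta$. On an irreducible $M\lambda(\C^*)$-summand of $R$, the weights of $\lambda$ are nonnegative, and $\lambda'$ has a single weight. This weight is zero only if $\lambda$ acts trivially on the summand. That would give a trivial summand of $\cE_x$, which is excluded. So $R=R_{\lambda'>0}$.

Let $\mu':Z'\to G/P$ be the map attached to $Q'=P(\lambda')$. We have shown that its differential at $(Q',P)$ has image $T_xO$. Its fibers are smooth, so $\dim(\mu')^{-1}(O)=\dim Z'$. Hence $Y(Q',P)=\overline O$.
\end{proof}

The left side of \eqref{e:CM} can be computed by localization at the finitely many $T$-fixed points of $Z$, as in \cite[Section 8]{GJL}. Proposition \ref{p:CM} therefore determines all the classes $c_M^T(Y(Q,P))$ by induction on dimension.

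\section{Examples}\label{s:ex}

In this section we show that Theorem \ref{t:main} is not accessible through small resolutions and that it cannot be iterated. We also record what the complex case says about Schubert varieties.

\begin{example}\label{e:nosmall}
Let $p\ge3$ and $q\ge2$. Let $v_0$ be the concatenation of $(11)$ with the clan of the open orbit of signature $(p-1,q-1)$, and let $I=\{s_2,\dots,s_{n-2}\}$. For $(p,q)=(3,2)$ this gives $v_0=(11|2{+}2)$ and $v=v_0*w_I=(12{+}12)$. The image of $X_{v_0}$ in $G/P_I$ is
\[
\{([u],[\phi])\in\P(V)\times\P(V^*)\mid \phi^+(u^+)=\phi^-(u^-)=0\}.
\]
Near a point with $u^+=0$ and $\phi^+=0$, it is the product of a smooth variety and a nondegenerate quadric cone in $\C^{2p}$. Since $p\ge3$, the variety $X_v$ is singular and locally factorial over such a point. By purity of the exceptional locus, every resolution of $X_v$ contracts a divisor, so none is small. Nevertheless $\CC_{X_v}$ is irreducible.
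\end{example}

\begin{example}\label{e:two}
Let $p=q=4$ and $v_0=(11|2332|44)$, so $X_{v_0}$ is smooth. Take $I=\{s_2,s_6\}$ and $J=\{s_1,s_3,s_5,s_7\}$. The rules for the monoid action \cite[Section 4.3]{GJL} give
\[
v_0*w_I=(12133424),\qquad v_0*w_I*w_J=(12324341).
\]
The first orbit closure has irreducible characteristic cycle by Theorem \ref{t:main}. The second has reducible characteristic cycle by \cite[Theorem 3.1(a)]{BST}.
\end{example}

\begin{example}
Let $P_1,P_2,P_3$ be standard parabolic subgroups of a simple group $G_1$, and let $\theta$ interchange the factors of $G_1\times G_1$. Then $Y(P_2\times P_2,P_1\times P_3)$ is a bundle over $G_1/P_1$ with fiber $P_1P_2P_3/P_3$. By Theorem \ref{t:class}, the Schubert varieties $P_1P_2P_3/B$ all have irreducible characteristic cycles if and only if $G_1$ has type $A$.
\end{example}

\end{document}
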